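\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\title{Gomory--Hu trees of infinite graphs with Erdős--Menger cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gomory--Hu theorem represents minimum cuts between all vertex pairs of a finite graph by one tree. In infinite graphs the role of minimum $u$--$v$ cuts is played by Erdős--Menger cuts, which consist of exactly one edge from each member of a system of edge-disjoint $u$--$v$ paths. We prove that every graph or hypergraph, of any cardinality, has a laminar family containing an Erdős--Menger cut for every pair of vertices. Moreover, for any $n$ vertices, $n-1$ members of this one family form a Gomory--Hu tree. This is a common generalization of the Gomory--Hu theorem and the undirected Aharoni--Berger theorem. We also show that every rayless graph has such a tree on its whole vertex set, and we give a version for arbitrary positive real weights.
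\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph of any cardinality, with parallel edges allowed but without loops. A \textbf{$u$--$v$ cut} is a set $X\subseteq V$ with $u\in X$ and $v\notin X$, and $\delta(X)$ denotes the set of edges that meet both $X$ and $V\setminus X$. A family of sets is \textbf{laminar} if any two intersecting members are comparable by inclusion.

Suppose that some of the $u$--$v$ cuts have been declared optimal. Let $T$ be a tree on a set $S\subseteq V$ and let $\pi\colon V\to S$ fix $S$ pointwise. For $e\in E(T)$, the preimages of the two components of $T-e$ are called \textbf{fundamental cuts}. We call $(T,\pi)$ a \textbf{Gomory--Hu tree for $S$} if, for all $u\neq v\in S$, some fundamental cut is an optimal $u$--$v$ cut. Gomory and Hu \cite{GH} proved that such trees exist in finite weighted graphs, where optimal means of minimum weight.

Joó \cite{JooGH} extended their theorem to infinite graphs of finite total weight. For countable weighted graphs in which any two vertices are separated by a cut of finite weight, he found a laminar family containing a minimum cut for every pair. He also showed that a tree for $S=V$ need not exist in that case. Non-crossing families of finite cuts, even canonical ones, are provided by Dicks and Dunwoody \cite{DD}, Dunwoody \cite{Dun}, and Elbracht, Kurkofka and Teegen \cite{EKT}.

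None of these results says anything about two vertices that are separated only by cuts of infinite value. Cardinality is of little help for such pairs: in a countable infinitely edge-connected graph all cuts have the same size. The meaningful notion goes back to Erdős. A $u$--$v$ cut $X$ is an \textbf{Erdős--Menger cut} if there is a system of edge-disjoint $u$--$v$ paths such that $\delta(X)$ consists of exactly one edge from each path. If some $u$--$v$ cut has finitely many edges, these are just the minimum cuts. Their existence in general is the theorem of Aharoni and Berger \cite{AB}, and among them there is a $\subseteq$-smallest one \cite{JooLat}, which we denote by $X_{u,v}$. Extending the classical connectivity theorems in this structural form is a central aim of infinite graph theory (see \cite{JooLC}). Our main result does so for the Gomory--Hu theorem. In the next two theorems, optimal means Erdős--Menger.

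\begin{thm}\label{main}
The vertices of every graph or hypergraph can be linearly ordered so that
\begin{enumerate}
\item[(i)] the family $\{X_{u,v}: u<v\}$ is laminar;
\item[(ii)] $X_{u,w}\in\{X_{u,v},X_{v,w}\}$ whenever $u<v<w$;
\item[(iii)] for any vertices $v_1<\dots<v_n$, the $n-1$ sets $X_{v_i,v_{i+1}}$ and their complements are the fundamental cuts of a Gomory--Hu tree for $\{v_1,\dots,v_n\}$.
\end{enumerate}
\end{thm}

To our knowledge neither the laminar family nor the finite trees were known to exist, even for countable graphs. The counterexample in \cite{JooGH} has integer weights, so it can be read as a multigraph. It shows that (iii) cannot be extended to all infinite vertex sets. Every counterexample, however, contains a ray.

\begin{thm}\label{rayless}
Every rayless graph has a Gomory--Hu tree for its whole vertex set.
\end{thm}

Now let $c\colon E\to(0,\infty)$ be a weight function, with sums of weights taken in $[0,\infty]$. A $u$--$v$ cut $X$ is \textbf{strongly minimal} if
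\[c(\delta(X)\setminus\delta(Y))\leq c(\delta(Y)\setminus\delta(X))\]
for every $u$--$v$ cut $Y$. This implies $c(\delta(X))\leq c(\delta(Y))$, and it is equivalent to having minimum weight if that minimum is finite.

\begin{thm}\label{weighted}
In every weighted graph there is a smallest strongly minimal $u$--$v$ cut $X_{u,v}$ for all $u\neq v$. The conclusion of Theorem \ref{main} holds for these cuts, with optimal meaning strongly minimal.
\end{thm}

This contains the laminar families of \cite{JooGH} for weighted graphs, and its theorem on finite total weight follows in a few lines (Corollary \ref{total}).

The finite theory rests on uncrossing and on the transitivity of edge-connectivity. Both fail for Erdős--Menger cuts, as we show in Section \ref{examples}. We replace them by a dichotomy for three terminals (Lemma \ref{three}) and by an ordering of the vertices that selects all cuts at once. The Aharoni--Berger theorem is used as a black box.

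Several ingredients have predecessors. Lemma \ref{waves} is the wave argument of \cite{AB,JooLat}, and Proposition \ref{lift} is a form of the lifting lemma of \cite{JooLC}. The proof of Lemma \ref{three} uses a two-sided variant of the Gale--Shapley procedure \cite{GS}, similar in spirit to \cite{DT}. The relation $\succ$ of Section \ref{order} and the recursive construction in Section \ref{trees} are adapted from \cite{JooGH}. In the finite case, our ordering resembles the order of the leaves of an ancestor tree of Cheng and Hu \cite{CH}.

\section{Preparations}

We derive Theorems \ref{main} and \ref{weighted} from one abstract statement. Let $V$ be a set, and suppose that for certain pairs $u\in X\subseteq V$ the set $X$ is declared to be \textbf{linked} to $u$. Call $X$ an \textbf{optimal $u$--$v$ cut} if $X$ is linked to $u$ and $V\setminus X$ is linked to $v$. Consider the following properties.
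\begin{enumerate}
\item If $Y$ is linked to $u$ and $X$ is linked to an element of $Y$, then $X\cup Y$ is linked to $u$.
\item For all $u\neq v$ there is an optimal $u$--$v$ cut $X_{u,v}$ that is disjoint from every set which is linked to $v$ and does not contain $u$.
\item If $A$ is an optimal $u$--$v$ cut and $B$ is an optimal $v$--$w$ cut with $A\cap B=\varnothing$ and $w\notin A$, then $V\setminus A$ is linked to $w$ or $V\setminus B$ is linked to $u$.
\end{enumerate}
The set $X_{u,v}$ in property 2 is necessarily the smallest optimal $u$--$v$ cut. A linear order on $V$ is a \textbf{Gomory--Hu order} if for all $u<v<w$
\begin{equation}\label{GHorder}
w\notin X_{u,v},\qquad\text{and}\qquad v\in X_{u,w}\ \Longrightarrow\ u\in X_{v,w}.
\end{equation}

\begin{thm}\label{abstract}
If properties 1--3 hold, then for every $r\in V$ there is a Gomory--Hu order with largest element $r$. Such an order satisfies (i)--(iii) of Theorem \ref{main}. If every element has only finitely many larger ones, then there is also a Gomory--Hu tree for $V$.
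\end{thm}

The proof is given in Section \ref{order}. In the rest of this section we verify properties 1--3, first for Erdős--Menger cuts and then for strongly minimal cuts.

\medskip
Let $G$ be a hypergraph, so an edge may have any set of at least two ends. A \textbf{route} is a finite sequence of distinct edges in which consecutive edges meet. It is a $u$--$v$ route if its first edge contains $u$ and its last edge contains $v$. Erdős--Menger cuts of hypergraphs are defined with routes in place of paths. For graphs this makes no difference, because every $u$--$v$ route contains the edges of a $u$--$v$ path. An edge set is \textbf{connected} if any two of its edges lie on a route within it, and it \textbf{covers} the ends of its edges.

We declare $X$ to be linked to $u\in X$ if there are pairwise disjoint finite connected edge sets $H_e$ $(e\in\delta(X))$ such that $H_e$ contains $e$ and covers $u$. Then $H_e\cap\delta(X)=\{e\}$. Hence $H_e$ contains a route from $u$ to $e$ whose other edges lie inside $X$. We call these \textbf{linking routes}. By concatenating the linking routes on the two sides of a cut, we see that the optimal cuts are exactly the Erdős--Menger cuts.

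\begin{thm}[Aharoni and Berger \cite{AB}]\label{ABthm}
For any two vertex sets $A,B$ of a possibly infinite graph, there are a system of disjoint $A$--$B$ paths and an $A$--$B$ separator consisting of exactly one vertex from each of these paths.
\end{thm}

Apply this to the intersection graph of the edges of $G$, with $A=\delta(\{u\})$ and $B=\delta(\{v\})$. The vertices reachable from $u$ without using the resulting set of edges form an optimal $u$--$v$ cut. We refer to this consequence as Theorem \ref{ABthm} too.

For $y\in Y\subseteq V$, let $G/Y$ arise by deleting the edges inside $Y$ and identifying all vertices of $Y$ with $y$.

\begin{prop}\label{lift}
Let $z\in Z\subseteq V$, where $Z\supseteq Y$ or $Z\cap Y=\varnothing$. If $Z$ is linked to $z$ in $G$, then the image of $Z$ is linked to the image of $z$ in $G/Y$. The converse holds if $Z\cap Y=\varnothing$. It also holds if $Y$ is linked to $y$ and $z\notin Y\setminus\{y\}$.
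\end{prop}

\begin{proof}
The set $\delta(Z)$ is the same in $G$ and $G/Y$, and connected edge sets stay connected in $G/Y$. This gives the first assertion. If $Z\cap Y=\varnothing$, then linking routes for $Z$ in $G/Y$ are linking routes in $G$. Finally, let $P_f$ $(f\in\delta(Y))$ be linking routes for $Y$ and $y$. Given sets $H_e$ in $G/Y$, add $P_f$ to $H_e$ for each $f\in H_e\cap\delta(Y)$. The resulting sets are finite, pairwise disjoint and connected in $G$, and they cover $z$.
\end{proof}

\begin{lem}\label{waves}
Properties 1 and 2 hold in every hypergraph.
\end{lem}

\begin{proof}
Let $Y$ be linked to $u$ and let $X$ be linked to $s\in Y$. Contract $Y$ to $u$ and consider $e\in\delta(X\cup Y)$. If $e$ meets $Y$, let $H_e=\{e\}$. Otherwise $e\in\delta(X)$, and we let $H_e$ be the part of its linking route for $X$ that begins with the last edge meeting $Y$. These sets are disjoint, because edges inside $X$ do not belong to $\delta(X\cup Y)$. Now Proposition \ref{lift} gives property 1. Note that in this construction the edges of $\delta(Y)\cap\delta(X\cup Y)$ keep the linking routes they had for $Y$.

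For property 2, consider the sets $Y\not\ni u$ that are linked to $v$, each equipped with linking routes. The set $\{v\}$ is one of them. Say that $Y'$ extends $Y$ if $Y'\supseteq Y$ and the routes agree on $\delta(Y)\cap\delta(Y')$. If an edge leaves the union of a chain, then it leaves all sufficiently large members of the chain. So chains have upper bounds, and there is a maximal element $Y$. By the previous paragraph, $Y$ contains every set that is linked to $v$ and avoids $u$.

Take an optimal $u$--$v$ cut $X$ in $G/Y$ by Theorem \ref{ABthm}. By Proposition \ref{lift} it is optimal in $G$. Hence $V\setminus X=Y$, and we may put $X_{u,v}=X$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lem}\label{three}
Property 3 holds in every hypergraph.
\end{lem}

\begin{proof}
By Proposition \ref{lift} we may contract $A$ to $u$ and $B$ to $v$. Write $\delta(u)$ and $\delta(v)$ for the sets of edges at these vertices. We have a system $\mathcal Q$ of disjoint routes that end at $v$, one starting with each edge of $\delta(u)$. We also have a system $\mathcal R$ of disjoint routes that end at $w$, one starting with each edge of $\delta(v)$. In particular, the last edge of each $Q\in\mathcal Q$ is the first edge of some $R\in\mathcal R$.

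On each $Q\in\mathcal Q$ we mark one edge $p(Q)$, its \textbf{pointer}, and we write $Q^\circ$ for the part of $Q$ strictly before $p(Q)$. An edge is \textbf{enclosed} if it lies on some $R\in\mathcal R$ strictly between two pointers. We maintain the following condition:
\begin{equation}\label{enclosed}
\text{every edge that lies both on some $Q^\circ$ and on some $R\in\mathcal R$ is enclosed.}
\end{equation}
Initially all pointers are first edges, so \eqref{enclosed} holds.

Suppose that some $p(Q)$ is enclosed or lies on no member of $\mathcal R$. Then it is not the last edge of $Q$, and we move it one step forward. It was neither the first nor the last pointer on any $R$, so all enclosed edges remain enclosed and \eqref{enclosed} is preserved. We repeat this transfinitely. At a limit stage each pointer has already stabilized, because routes are finite. Each $R$ shares edges with only finitely many $Q$, so \eqref{enclosed} holds at limit stages too. When the process stops, every pointer lies on a member of $\mathcal R$, and no member carries more than two pointers.

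From each $R\in\mathcal R$ we now form one or two \textbf{pieces}.
\begin{itemize}
\item If $R$ carries no pointer, its piece is $R$. It covers $v$ and $w$.
\item If $R$ carries exactly one pointer $p(Q)$, its piece is $R\cup Q^\circ$. It covers $u$, $v$ and $w$.
\item Suppose that $R$ carries two pointers $p(Q_1),p(Q_2)$, in this order. Its \emph{first piece} consists of $Q_1^\circ$ and the part of $R$ up to and including $p(Q_1)$, and covers $u$ and $v$. Its \emph{second piece} consists of $Q_2^\circ$ and the part of $R$ from $p(Q_2)$ on, and covers $u$ and $w$.
\end{itemize}
The pieces are finite and connected. The parts of the routes $R$ that they use contain no enclosed edge, so the pieces are pairwise disjoint by \eqref{enclosed}. The first edge of $Q$ lies in the same piece as $p(Q)$. Thus the edges of $\delta(u)$ lie in distinct pieces, and so do the edges of $\delta(v)$.

Let $\mathcal R_i$ be the set of routes in $\mathcal R$ with exactly $i$ pointers. Suppose first that $|\mathcal R_2|\leq|\mathcal R_0|$. The piece containing an edge of $\delta(u)$ covers $w$ unless it is a first piece. Unite the first pieces with distinct members of $\mathcal R_0$. Each union is connected through $v$ and covers $w$. Hence $V\setminus\{u\}$ is linked to $w$.

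Suppose now that $|\mathcal R_0|\leq|\mathcal R_2|$. The piece containing an edge of $\delta(v)$ is not a second piece, and it covers $u$ unless it belongs to $\mathcal R_0$. Unite the members of $\mathcal R_0$ with distinct second pieces. Each union is connected through $w$ and covers $u$. Hence $V\setminus\{v\}$ is linked to $u$.
\end{proof}

Thus Theorem \ref{main} follows from Theorem \ref{abstract}.

\medskip
We turn to weighted graphs. Write $c(A,B)$ for the total weight of the edges between two disjoint sets, and let $d(X)=c(\delta(X))$. Here we declare $X$ to be linked to $u\in X$ if
\[c(Z,V\setminus X)\leq c(Z,X\setminus Z)\quad\text{for all }Z\subseteq X\setminus\{u\}.\]
The optimal cuts are then exactly the strongly minimal ones. Indeed, for two $u$--$v$ cuts $X,Y$, the inequality that defines strong minimality reads
\[c(X\setminus Y,V\setminus(X\cup Y))+c(Y\setminus X,X\cap Y)\leq c(X\setminus Y,X\cap Y)+c(Y\setminus X,V\setminus(X\cup Y)).\]
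If $X$ is optimal, this follows by using $Z=X\setminus Y$ on one side of the cut and $Z=Y\setminus X$ on the other. For the converse, take $Y=X\setminus Z$ and $Y=X\cup Z$. So the next lemma reduces Theorem \ref{weighted} to Theorem \ref{abstract}.

\begin{lem}\label{weightlem}
Properties 1--3 hold in every weighted graph.
\end{lem}

\begin{proof}
We first show the following.
\begin{itemize}
\item[$(*)$] If $Y$ is linked to $u$, $Y'\supseteq Y$, and $c(A,V\setminus Y')\leq c(A,Y'\setminus A)$ for all $A\subseteq Y'\setminus Y$, then $Y'$ is linked to $u$.
\end{itemize}
Let $Z\subseteq Y'\setminus\{u\}$, and put $Z_1=Z\cap Y$, $Z_2=Z\setminus Y$ and $O=V\setminus Y'$. Then
\[c(Z,O)\leq c(Z_1,O)+c(Z_1,Z_2)+c(Z_2,Y'\setminus Z)\leq c(Z_1,Y\setminus Z_1)+c(Z_2,Y'\setminus Z)\leq c(Z,Y'\setminus Z).\]
This proves $(*)$. Property 1 is the case $Y'=X\cup Y$.

Let $Y$ be the union of all sets $Y_i\not\ni u$ that are linked to $v$. These sets form a directed family by property 1. For $Z\subseteq Y\setminus\{v\}$ we have $c(Z\cap Y_i,V\setminus Y)\leq c(Z,Y\setminus Z)$, and taking the supremum over $i$ shows that $Y$ is linked to $v$.

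Suppose that $X=V\setminus Y$ is not linked to $u$. Then there are $Z\subseteq X\setminus\{u\}$ and a finite set $F$ of $Z$--$Y$ edges with $c(F)>c(Z,X\setminus Z)$. The function
\[g(D)=c(D,X\setminus D)+c(\{e\in F:e\text{ has no end in }D\})\]
is lower semicontinuous on the compact space $2^Z$, so it attains its minimum at some $D$. Since $g(Z)<g(\varnothing)<\infty$, the set $D$ is nonempty and $g(D)$ is finite. For $A\subseteq D$, the inequality $g(D)\leq g(D\setminus A)$ gives
\[c(A,X\setminus D)\leq c(A,D\setminus A)+c(A,Y).\]
By $(*)$ the set $Y\cup D$ is linked to $v$, contrary to the definition of $Y$. This proves property 2.

For property 3 we show that $V\setminus A$ is linked to $w$. Partition $V\setminus A$ into sets $Z$ and $N$ with $w\in N$. We need $c(Z,A)\leq c(Z,N)$. If $v\notin Z$, this holds because $V\setminus A$ is linked to $v$. So let $v\in Z$ and $c(Z,N)<\infty$. Then $c(N,A)\leq c(N,Z)<\infty$, again because $V\setminus A$ is linked to $v$. The set $B$ separates $u$ from $v$, and $N$ separates $v$ from $w$, so $d(A)\leq d(B)\leq d(N)$. Subtracting $c(N,A)$ gives the required inequality.
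\end{proof}

\section{Counterexamples}\label{examples}

In this section optimal means Erdős--Menger. The first two examples show why the usual proofs of the Gomory--Hu theorem do not carry over. The third shows that, unlike the families of finite cuts in \cite{DD,EKT}, our family cannot be made canonical.

\begin{ex}[Uncrossing fails]
Replace each edge of a $4$-cycle $uszv$ by $\aleph_0$ parallel edges, and join a new vertex $p$ to $u$ and to $z$ by single edges. Then $X=\{s,z\}$ is an optimal $s$--$u$ cut and $Y=\{s,u\}$ is an optimal $u$--$v$ cut. As $s\in Y$ and $u,v\notin X$, in a finite graph submodularity would make $X\cup Y$ an optimal $u$--$v$ cut. Here it is not, since there is no $p$--$v$ path in its complement $\{p,v\}$.
\end{ex}

\begin{ex}[Transitivity fails]
Take vertices $u,v,w,h$ and $z_i$ $(i\in\mathbb N)$. Join each $z_i$ by two edges to $u$, by two edges to $h$ and by one edge to $w$. Join $h$ to $v$ by $\aleph_0$ edges. Then $\{u\}$ is an optimal $u$--$v$ cut and $\{v\}$ is an optimal $v$--$w$ cut. In a finite graph it would follow that $\{u\}$ is an optimal $u$--$w$ cut.

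Suppose that edge-disjoint $u$--$w$ paths cover all edges at $u$. Since $z_i$ has degree five, the only paths through $z_i$ are the two that start with an edge $uz_i$. One of them continues to $h$, and from there it cannot reach $w$. Thus the second alternative in property 3 is needed.
\end{ex}

\begin{ex}[There is no canonical choice]
Take vertices $u_i$ $(i\in\mathbb Z)$ with $\aleph_1$ parallel edges between consecutive ones, and join a further vertex $w$ to every $u_i$ by one edge. Let $L_n=\{u_i:i\leq n\}$. Every $u_0$--$u_1$ path with more than one edge passes through $w$, which has countable degree. So an optimal $u_0$--$u_1$ cut must be $L_0$ or $L_0\cup\{w\}$. Under reflections and translations, either of the corresponding bipartitions has both $L_0\cup\{w\}$ and $L_1$ as sides of its images. These two cuts cross: all four intersections of their sides are nonempty. Hence no automorphism-invariant set of non-crossing bipartitions separates all pairs optimally.
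\end{ex}

\section{Existence of a Gomory--Hu order}\label{order}

In this section we assume properties 1--3 and prove Theorem \ref{abstract}. For distinct $u,v,w$ we write
\[u\succ_w v\quad\text{if }w\in X_{u,v},\qquad\qquad u\sqsupset_w v\quad\text{if }X_{u,w}\supsetneq X_{v,w}.\]

\begin{prop}\label{basic}
Let $u\neq v$ and $s\neq t$.
\begin{enumerate}
\item[(a)] If $w\notin X_{u,v}$, then $X_{u,v}\subseteq X_{u,w}$.
\item[(b)] If $w\in X_{u,v}$, then $X_{w,v}\subseteq X_{u,v}$.
\item[(c)] If $s\notin X_{u,v}$ and $u\notin X_{s,t}$, then $X_{u,v}\cap X_{s,t}=\varnothing$. In particular, $X_{u,v}\cap X_{v,u}=\varnothing$.
\item[(d)] The relations $u\succ_w v$ and $v\sqsupset_w u$ cannot both hold.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $Z\not\ni u$ is linked to a vertex outside $X_{u,v}$. Then $Z\cup(V\setminus X_{u,v})$ is linked to $v$ by property 1, so $Z\cap X_{u,v}=\varnothing$ by property 2. Taking $Z=V\setminus X_{u,w}$ gives (a), and taking $Z=X_{s,t}$ gives (c). For (b), apply property 2 to the pair $w,v$ and the set $V\setminus X_{u,v}$. Note that by (b),
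\begin{equation}\label{sq}
v\sqsupset_w u\quad\Longleftrightarrow\quad u\in X_{v,w}\text{ and }v\notin X_{u,w}.
\end{equation}

Suppose that (d) fails, and put $A=X_{v,u}$ and $B=X_{u,w}$. By (c) these sets are disjoint, and $w\notin A$ because $w\in X_{u,v}$. By property 3, $V\setminus A$ is linked to $w$ or $V\setminus B$ is linked to $v$. In the first case property 2 gives $X_{v,w}\subseteq A$, although $u\in X_{v,w}\setminus A$. In the second it gives $X_{u,v}\subseteq B$, although $w\in X_{u,v}\setminus B$.
\end{proof}

From now on (a)--(d) refer to this proposition. By \eqref{sq}, condition \eqref{GHorder} says that neither $u\succ_w v$ nor $u\sqsupset_w v$ holds when $u<v<w$.

\begin{claim}\label{trans}
For each $r$, the relation $\succ_r$ is a strict partial order on $V\setminus\{r\}$.
\end{claim}

\begin{proof}
Let $u\succ_r v\succ_r w$, so that $r\in X_{u,v}\cap X_{v,w}$. By (c) we have $u\neq w$ and $u\in X_{v,w}$. If $w\notin X_{u,v}$, then $r\in X_{u,v}\subseteq X_{u,w}$ by (a). Otherwise $u\succ_w v$, and then (d) and \eqref{sq} give $v\in X_{u,w}$. In this case $r\in X_{v,w}\subseteq X_{u,w}$ by (b).
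\end{proof}

\begin{lem}\label{finiteorder}
Every finite set $S\subseteq V$ containing $r$ has a linear order with largest element $r$ that satisfies \eqref{GHorder}.
\end{lem}

\begin{proof}
We build the order from the top, starting with $W=\{r\}$. Suppose that $W\subsetneq S$ has been ordered, and regard the elements of $R=S\setminus W$ as smaller than those of $W$. Our induction hypothesis is that \eqref{GHorder} holds for all $u<v<w$ with $v,w\in W$. We need a $v\in R$ such that $u\succ_w v$ and $u\sqsupset_w v$ fail for all $u\in R\setminus\{v\}$ and $w\in W$. This $v$ then becomes the new smallest element of $W$.

Let $t$ be the smallest element of $W$. By the induction hypothesis and (a),
\begin{equation}\label{mono}
X_{u,w}\subseteq X_{u,w'}\quad\text{for }u\in R\text{ and }w\leq w'\text{ in }W.
\end{equation}
We make three observations about $u,v,y\in R$ and $w,w'\in W$.

\emph{First, $u\succ_w v$ implies $u\succ_t v$.} Otherwise $t<w$, and (a) gives $w\in X_{u,v}\subseteq X_{u,t}$, contrary to the induction hypothesis.

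\emph{Second, if $u\sqsupset_w v\sqsupset_{w'}y$ and $w\leq w'$, then $u\sqsupset_{w'}y$.} Indeed, $v\in X_{u,w'}$ by \eqref{mono}, so $X_{u,w'}\supseteq X_{v,w'}\supsetneq X_{y,w'}$ by (b).

\emph{Third, if $u\succ_t v\sqsupset_w y$, then $u\sqsupset_w y$ or $u\succ_t y$.} If $v\in X_{u,w}$, then $X_{u,w}\supseteq X_{v,w}\supsetneq X_{y,w}$ and we are done. So let $v\notin X_{u,w}$.

Suppose that $u\in X_{v,w}$. Then $v\sqsupset_w u$, and (d) yields $w\notin X_{u,v}$. Hence $w\neq t$, and $t\in X_{u,v}\subseteq X_{u,w}$ by (a). Now $X_{t,w}\subseteq X_{u,w}\subsetneq X_{v,w}$, that is, $v\sqsupset_w t$. This contradicts the induction hypothesis for $v<t<w$.

Therefore $u\notin X_{v,w}$, and (a) gives $y\in X_{v,w}\subseteq X_{v,u}$. By (c) we have $y\notin X_{u,v}$. So $y\neq u$, and $t\in X_{u,v}\subseteq X_{u,y}$ by (a). This proves the third observation.

Define a digraph on $R$ as follows. Draw an arc $uv$ with label $0$ if $u\succ_t v$, and an arc $uv$ with label $w$ if $u\sqsupset_w v$ for $w\in W$. We regard $0$ as smaller than all elements of $W$. By the first observation it suffices to find a vertex with no incoming arc. If there is none, take a shortest directed cycle. It has two consecutive arcs $uv,vy$ such that the label of $uv$ is at most the label of $vy$. By Claim \ref{trans} and the last two observations, $u\neq y$ and $uy$ is an arc. This gives a shorter cycle, a contradiction.
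\end{proof}

\begin{proof}[Proof of Theorem \ref{abstract}]
Each instance of \eqref{GHorder} concerns only three vertices. So Lemma \ref{finiteorder} and the compactness theorem give a Gomory--Hu order on $V$ with largest element $r$. Fix such an order. For $u<v$, every element of $X_{u,v}$ is smaller than $v$.

Let $u<v<w$. From \eqref{GHorder}, (a) and (b) we obtain
\begin{equation}\label{ultra}
X_{u,w}=\begin{cases}X_{u,v}&\text{if }v\notin X_{u,w},\\ X_{v,w}&\text{if }v\in X_{u,w}.\end{cases}
\end{equation}
This proves (ii).

For (i), let $X=X_{s,t}$ and $Y=X_{u,v}$, where $s<t\leq v$ and $u<v$. As $v\notin X$, we have $X\subseteq X_{s,v}$ by (a). If $s\in Y$, then $X\subseteq X_{s,v}\subseteq Y$ by (b). If $s\notin Y$ and $u\notin X$, then $X\cap Y=\varnothing$ by (c).

It remains to consider $s\notin Y$ and $u\in X$. Then $u<t$. If $t\notin Y$, then $Y\subseteq X_{u,t}\subseteq X$ by (a) and (b). Suppose that $t\in Y$. Then $t<v$, and $Y=X_{t,v}$ by \eqref{ultra}. Since $u\in X_{s,v}$, (b) gives $t\in Y\subseteq X_{s,v}$. Applying \eqref{ultra} once more, we get $X_{s,v}=X_{t,v}=Y$, contrary to $s\notin Y$. This proves (i).

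Finally, let $S$ be finite and nonempty, or let $S=V$ and suppose that every element has finitely many larger ones. Put $X_s=V$ if $s$ is the largest element of $S$. Otherwise put $X_s=X_{s,s^+}$, where $s^+$ is the successor of $s$ in $S$. The largest element of $X_s\cap S$ is $s$. Hence the sets $X_s$ are distinct, and those containing a given vertex $x$ form a finite chain.

Define $\pi(x)=s$ if $X_s$ is the smallest member of this chain. Then $\pi$ fixes $S$. Join $s$ to $t$ if $X_t$ is the smallest of our sets that properly contains $X_s$. We obtain a tree on $S$ whose fundamental cuts are the sets $X_s\neq V$ and their complements. For $u<v$ in $S$, repeated use of (ii) shows that $X_{u,v}$ is one of these sets. So we have a Gomory--Hu tree for $S$.
\end{proof}

\begin{cor}[Joó \cite{JooGH}]\label{total}
A connected weighted graph of finite total weight has a Gomory--Hu tree for $V$.
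\end{cor}

\begin{proof}
Take a Gomory--Hu order with largest element $r$, and let $u<v<r$. If $u\in X_{v,r}$, then $X_{v,r}$ separates $u$ from $r$. Otherwise it separates $u$ from $v$, and $X_{u,r}=X_{u,v}$ by (ii). In both cases
\[d(\{v\})\geq d(X_{v,r})\geq d(X_{u,r})>0.\]
Since $\sum_v d(\{v\})<\infty$, only finitely many vertices are larger than $u$, and Theorem \ref{abstract} applies.
\end{proof}

\section{Existence of a Gomory--Hu tree in rayless graphs}\label{trees}

We now prove Theorem \ref{rayless}, so $G$ is a rayless graph and optimal means Erdős--Menger. Trees for the components of $G$ can be joined arbitrarily into one tree, so we assume that $G$ is connected. Then $G[X_{x,y}]$ is connected, because every edge leaving $X_{x,y}$ is reached from $x$ within this set.

We use the following standard fact.

\begin{prop}\label{star}
If $D\subseteq V$ has infinite regular cardinality $\theta$, then there is a finite set $U$ such that $\theta$ components of $G-U$ meet $D$. We may require $U$ to contain any given finite set.
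\end{prop}

\begin{proof}
Suppose that there is no such $U$. Put $C_0=G$ and choose any $x_0\in V$. Given $C_n$ and $x_n$, by regularity some component $C_{n+1}$ of $C_n-x_n$ contains $\theta$ elements of $D$. Choose a neighbour $x_{n+1}$ of $x_n$ in $C_{n+1}$. This yields a ray, a contradiction. Adding finitely many vertices to $U$ affects only finitely many components.
\end{proof}

Let $U$ be finite, let $K$ be a component of $G-U$, and let $x\in K$. For $a\in U$, write $\mu(x,a)$ for the maximum number of edge-disjoint $x$--$a$ paths in $G[K\cup\{a\}]$.

\begin{claim}\label{supply}
Let $X=X_{x,y}$. Suppose that for each $a\in X\cap U$ with $\mu(x,a)>0$ there are $\mu(x,a)+\aleph_0$ edge-disjoint paths from $a$ to $V\setminus X$ in $G-K$. Then $X\subseteq K$.
\end{claim}

\begin{proof}
We may assume that the paths given for different vertices $a$ are edge-disjoint as well. To see this, select them recursively: at step $\alpha$, choose a new path for each of the finitely many $a$ with $\alpha<\mu(x,a)+\aleph_0$, avoiding the fewer than $\mu(x,a)+\aleph_0$ edges used so far.

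Contract $V\setminus(X\cap K)$ and apply Theorem \ref{ABthm}. We obtain a set $W$ with $x\in W\subseteq X\cap K$, and edge-disjoint paths from $x$ to $V\setminus(X\cap K)$ such that $\delta(W)$ consists of one edge from each. These paths have all vertices but the last in $X\cap K$. Each ends in $V\setminus X$ or in some $a\in X\cap U$, and at most $\mu(x,a)$ of them end in $a$. Extend the latter to $V\setminus X$ by distinct paths in $G-K$. Since $V\setminus X$ is linked to $y$, Proposition \ref{lift} shows that $V\setminus W$ is linked to $y$. Hence $X\subseteq W$ by property 2.
\end{proof}

\begin{lem}\label{fixed}
Let $U$ be finite, let $y\in U$, and let $x_n\in K_n$ $(n\in\mathbb N)$, where the $K_n$ are distinct components of $G-U$. Then for some $n$, either $X_{x_n,y}\subseteq K_n$ or $X_{x_n,y}=X_{a,y}$ for some $a\in U\setminus\{y\}$.
\end{lem}

\begin{proof}
Suppose not. Each $X_{x_n,y}$ is connected and therefore meets $U$. Passing to a subsequence, we may assume that $X_{x_n,y}\cap U=U_0$ for all $n$. We may also assume that for each $a\in U_0$ the numbers $\mu(x_n,a)$ are all zero or all positive.

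Consider an $a\in U_0$ for which they are positive. By (b) we have $X_{a,y}\subseteq X_{x_n,y}$, and $x_n\notin X_{a,y}$ because equality does not hold. So $\delta(X_{a,y})$ has at least $\kappa=\sum_n\mu(x_n,a)\geq\aleph_0$ edges, and there are $\kappa$ edge-disjoint $a$--$y$ paths. Each of them meets at most $|U|$ components of $G-U$. Thus among any $|U|+1$ of the components $K_n$, one is avoided by $\kappa$ of these paths.

It follows that for all but finitely many $n$ the hypothesis of Claim \ref{supply} holds for $X_{x_n,y}$. Then $X_{x_n,y}\subseteq K_n$, a contradiction.
\end{proof}

\begin{lem}\label{chains}
\begin{enumerate}
\item[(1)] For fixed $y$ there is no strictly increasing sequence of the form $(X_{x_n,y})_{n\in\mathbb N}$.
\item[(2)] If the sets $X_n=X_{s_n,s_{n-1}}$ $(n\geq1)$ form a decreasing sequence, then $\bigcap_nX_n=\varnothing$.
\end{enumerate}
\end{lem}

\begin{proof}
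(1) Suppose that there is such a sequence. By Proposition \ref{star} there is a finite $U\ni y,x_0$ such that infinitely many $x_n$ lie in distinct components of $G-U$. Discard the finitely many of them for which $X_{x_n,y}$ equals some $X_{a,y}$ with $a\in U$. By Lemma \ref{fixed}, one of the remaining sets $X_{x_n,y}$ avoids $U$. But all of them contain $x_0$.

(2) Suppose that $p\in\bigcap_nX_n$. The vertices $s_n$ are distinct, as $s_n\in X_n\setminus X_{n+1}$. Choose a finite $U\ni p$ and an infinite $N\subseteq\mathbb N\setminus\{0\}$ such that the $s_n$ $(n\in N)$ lie in distinct components $K_n$ of $G-U$. By thinning out $N$, we may assume that $X_n\cap U=U_0$ for all $n\geq\min N$. We may also assume that $\mu(s_n,a)$ is non-decreasing along $N$ for each $a\in U_0$.

Fix $a\in U_0$ and $m\in N$. Take a larger $k\in N$ and put $B=X_{k+1}$. Then $a\in B$ and $s_m\notin B$, and $V\setminus B$ is linked to $s_k\notin K_m$. Consider $\mu(s_m,a)$ edge-disjoint $a$--$s_m$ paths in $G[K_m\cup\{a\}]$. Follow each from $a$ up to its first edge in $\delta(B)$. Then continue along the linking path of that edge in $V\setminus B$ until it leaves $K_m$, which happens at a vertex of $U\setminus U_0$.

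We obtain $\mu(s_m,a)$ walks from $a$ to $U\setminus U_0$. All their edges have an end in $K_m$, and no edge lies on more than two of them. So they contain at least one path from $a$ to $U\setminus U_0$ if $\mu(s_m,a)>0$, and $\mu(s_m,a)$ edge-disjoint such paths if this number is infinite.

Let $n=\min N$. Collecting these paths for all $m\in N\setminus\{n\}$ verifies the hypothesis of Claim \ref{supply} for $X_n$. Hence $X_n\subseteq K_n$, contrary to $p\in X_n\cap U$.
\end{proof}

\begin{lem}\label{top}
Every set $X$ of the form $X_{x,t}$ contains a vertex $s$ such that $X=X_{s,t}$ and $X_{z,s}\subseteq X$ for all $z\in X\setminus\{s\}$.
\end{lem}

\begin{proof}
Let $A=\{s:X_{s,t}=X\}$. If $z\in X$ and $z\succ_t s$ for some $s\in A$, then $z\in A$ by (b) and (d). So if $s$ is $\succ_t$-maximal in $A$, then $t\notin X_{z,s}$ for all $z\in X\setminus\{s\}$. By (a) and (b) this gives $X_{z,s}\subseteq X_{z,t}\subseteq X$, as required. By Zorn's lemma it remains to find an upper bound in $A$ for every nonempty chain in $A$ without a largest element.

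Such a chain has a well-ordered cofinal subset $D$ whose order type is an infinite regular cardinal $\theta$. By Proposition \ref{star} we may assume that the elements of $D$ lie in distinct components of $G-U$, where $U\ni t$ is finite.

Given $y\in D$, apply Lemma \ref{fixed} to $U\cup\{y\}$ and countably many vertices $z\in D$ with $z\succ_t y$. All the sets $X_{z,y}$ contain $t$, so $X_{z,y}=X_{a,y}$ for one such $z$ and some $a\in U$. If $a\notin X=X_{y,t}$, then $z\in X\subseteq X_{y,a}$ by (a), which contradicts $z\in X_{a,y}$ by (c). Thus $a\in X$ and $a\succ_t y$, whence $a\in A$. Since $U$ is finite, the same $a$ occurs for cofinally many $y\in D$. By Claim \ref{trans} it is an upper bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rayless}]
Call $(X,s)$ \textbf{good} if $s\in X$ and $X_{z,s}\subseteq X$ for all $z\in X\setminus\{s\}$. For any root $r$, the pair $(V,r)$ is good.

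Let $(X,s)$ be good. The family $\{X_{z,s}:z\in X\setminus\{s\}\}$ is laminar by (b) and (c). By Lemma \ref{chains}(1), its maximal members partition $X\setminus\{s\}$. For each maximal member $Y$, Lemma \ref{top} gives a vertex $s_Y$ such that $Y=X_{s_Y,s}$ and $(Y,s_Y)$ is good. We draw the tree edge $ss_Y$ and continue with $(Y,s_Y)$.

Starting from $(V,r)$, this process reaches every vertex after finitely many steps, by Lemma \ref{chains}(2). So it defines a tree $T$ on $V$ in which the subtree rooted at $s_Y$ has vertex set $Y$. In particular, the fundamental cuts of each edge separate its two ends optimally.

We show by induction on the length of the $u$--$v$ path in $T$ that one of its edges has an optimal $u$--$v$ cut as a fundamental cut. Let $z\neq u$ be the neighbour of $v$ on this path. We have fundamental cuts $X\subseteq Y$ of edges of the path such that $X$ is an optimal $u$--$z$ cut and $Y$ is an optimal $z$--$v$ cut. Contract $X$ to $u$ and $V\setminus Y$ to $v$. Theorem \ref{ABthm} and Proposition \ref{lift} give an optimal $u$--$v$ cut $W$ of $G$ with $X\subseteq W\subseteq Y$.

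If $z\in W$, then $Y=W\cup Y$ is linked to $u$ by property 1, so $Y$ is an optimal $u$--$v$ cut. If $z\notin W$, then $V\setminus X=(V\setminus W)\cup(V\setminus X)$ is linked to $v$, so $X$ is an optimal $u$--$v$ cut.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} R. Aharoni and E. Berger, Menger's theorem for infinite graphs, \emph{Invent. Math.} 176 (2009), 1--62.
\bibitem{CH} C. K. Cheng and T. C. Hu, Ancestor tree for arbitrary multi-terminal cut functions, \emph{Ann. Oper. Res.} 33 (1991), 199--213.
\bibitem{DD} W. Dicks and M. J. Dunwoody, \emph{Groups acting on graphs}, Cambridge University Press, 1989.
\bibitem{DT} R. Diestel and C. Thomassen, A Cantor--Bernstein theorem for paths in graphs, \emph{Amer. Math. Monthly} 113 (2006), 161--166.
\bibitem{Dun} M. J. Dunwoody, Structure trees and networks, arXiv:1311.3929.
\bibitem{EKT} C. Elbracht, J. Kurkofka and M. Teegen, Edge-connectivity and tree-structure in finite and infinite graphs, arXiv:2012.07651.
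\bibitem{GS} D. Gale and L. S. Shapley, College admissions and the stability of marriage, \emph{Amer. Math. Monthly} 69 (1962), 9--15.
\bibitem{GH} R. E. Gomory and T. C. Hu, Multi-terminal network flows, \emph{J. Soc. Indust. Appl. Math.} 9 (1961), 551--570.
\bibitem{JooGH} A. Joó, Gomory-Hu trees of infinite graphs with finite total weight, arXiv:1704.06921.
\bibitem{JooLat} A. Joó, The complete lattice of Erdős-Menger separations, arXiv:1904.06244.
\bibitem{JooLC} A. Joó, The Lovász-Cherkassky theorem in infinite graphs, arXiv:2311.06611.
\end{thebibliography}

\end{document}
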